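\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Ramsey numbers of cliques versus bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $r(K_s,G)=O_s\big(n(\Delta/\log\Delta)^{s-2}\big)$ for every $n$-vertex graph $G$ of maximum degree $\Delta$. Almost every $\Delta$-regular graph attains this bound up to a constant factor when $s\in\{3,4\}$, and up to a power of $\log\Delta$ when $s\ge5$. This determines the extent to which Burr's conjecture on Ramsey goodness fails for $K_3$ and $K_4$.
\end{abstract}
\maketitle

\section{Introduction}

The Ramsey number $r(K_s,G)$ is the least $N$ such that every $N$-vertex graph contains $K_s$ or has a copy of $G$ in its complement. Chv\'atal \cite{Ch} showed that $r(K_s,G)=(s-1)(n-1)+1$ whenever $G$ is a tree on $n$ vertices. The search for other sparse graphs obeying this formula, begun by Burr and Erd\H os \cite{BE}, became the theory of Ramsey goodness. Its early development was guided by the following conjecture \cite{Bu}.

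\begin{conjecture}[Burr]\label{conj:burr}
Fix $s$ and $\Delta$. Every connected graph $G$ with maximum degree at most $\Delta$ and sufficiently large order $n$ satisfies $r(K_s,G)=(s-1)(n-1)+1$.
\end{conjecture}

Nikiforov and Rousseau \cite{NR} proved this formula for graphs with small separators. In general, however, it is false. Brandt \cite{Br} showed in 1996 that almost every $\Delta$-regular graph satisfies $r(K_3,G)\ge h(\Delta)n$, where $h(\Delta)\to\infty$. This leaves the problem of finding the true dependence on $\Delta$. Let
\[
R_s(n,\Delta)=\max\{r(K_s,G): G\text{ has $n$ vertices and maximum degree at most }\Delta\}.
\]
A standard greedy embedding gives $R_s(n,\Delta)\le(\Delta+1)^{s-2}n$. The diagonal analogue of the problem has been studied extensively, see for instance \cite{CRST,GRR}, and see \cite{DS} for recent work on Ramsey numbers of sparse graphs.

The case $n=\Delta+1$ is that of the classical numbers $r(s,t)=r(K_s,K_t)$. Here Ajtai, Koml\'os and Szemer\'edi \cite{AKS} improved the greedy bound to $O_s(t^{s-1}/\log^{s-2}t)$. Their bound is tight for $s=3$ by a theorem of Kim \cite{Kim}. It is also tight for $s=4$, as shown by Chen \cite{Chen} and Shangguan \cite{Sh} after Mattheus and Verstra\"ete \cite{MV} had found the exponent. Brada\v c \cite{Bra} proved that the exponent is correct for every $s$.

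These results do not determine $R_s(n,\Delta)$ when $n$ is much larger than $\Delta$. The upper bounds produce only small independent sets, whereas $G$ may be a large expander. The lower bounds do not extend by taking $G$ to be a disjoint union of cliques, since such a graph has Ramsey number $n+O_{s,\Delta}(1)$. Our main result is that the same logarithmic saving nevertheless gives the right answer.

\begin{theorem}\label{thm:main}
For all $\Delta\ge2$ and $n\ge\Delta^3$, we have
\[
R_3(n,\Delta)=\Theta\Big(\frac{n\Delta}{\log\Delta}\Big)\qquad\text{and}\qquad R_4(n,\Delta)=\Theta\Big(\frac{n\Delta^2}{\log^2\Delta}\Big).
\]
\end{theorem}

Both bounds extend to larger cliques and to more colors. Let $r(s_1,\dots,s_k;G)$ be the least $N$ such that, whenever each edge of $K_N$ is either white or has one of the colors $1,\dots,k$, there is a white copy of $G$ or a copy of $K_{s_i}$ in some color $i$.

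\begin{theorem}\label{thm:upper}
There is an absolute constant $\Delta_0$ with the following property. Let $s_1,\dots,s_k\ge2$ and $S=\sum_i(s_i-2)$. If $\Delta\ge\Delta_0$, then every $n$-vertex graph $G$ with maximum degree at most $\Delta$ satisfies
\[
r(s_1,\dots,s_k;G)\le n\Big\lceil\frac{200k\Delta}{\log\Delta}\Big\rceil^{S}.
\]
\end{theorem}

Taking $k=1$ and $G$ complete recovers the bound of Ajtai, Koml\'os and Szemer\'edi. In the other direction, we prove the following quantitative form of Brandt's theorem.

\begin{theorem}\label{thm:lower}
Fix $s_1,\dots,s_k\ge3$, and put $S=\sum_i(s_i-2)$ and $T=\sum_{i:\,s_i\ge5}(s_i-2)$. There is $c>0$ such that, for all sufficiently large $\Delta$ and all $n\ge\Delta^{3k}$ with $\Delta n$ even, some $n$-vertex graph $G$ with maximum degree at most $\Delta$ satisfies
\[
r(s_1,\dots,s_k;G)\ge\frac{cn}{(\log\Delta)^{2T}}\Big(\frac{\Delta}{\log\Delta}\Big)^{S}.
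\]
For each such fixed $\Delta$, a uniformly random $\Delta$-regular graph on $n$ vertices satisfies this inequality with probability tending to $1$ as $n\to\infty$.
\end{theorem}

The two theorems match up to a constant factor whenever every $s_i$ is $3$ or $4$. For larger cliques they determine the exponent of $\Delta$, but we do not determine the power of the logarithm.

For triangles, the restriction on $n$ in Theorem~\ref{thm:main} can be dropped. The following statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:all}
We have $R_3(n,\Delta)=\Theta(n\Delta/\log\Delta)$ uniformly for all $n>\Delta\ge2$.
\end{proposition}

\section{Heuristics: the critical density}

This section is informal, and the proofs do not depend on it. Suppose that we wish to embed $G$ in the complement of an $N$-vertex graph $\Gamma$ of density $p$. Each embedded neighbor of a vertex rules out about $pN$ positions for that vertex, so the greedy algorithm works for $p<1/\Delta$. If the excluded sets overlapped like independent random sets, a proportion $e^{-p\Delta}$ of the positions would survive, and we could take $p$ of order $\log\Delta/\Delta$. A vertex of degree greater than $pN$ lets us pass to its neighborhood and decrease $s$ by one. This suggests the bound $n/p^{s-2}$.

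The required overlap fails if $\Gamma$ is a union of cliques, so we must use that $\Gamma$ has few triangles. We give each vertex of $G$ a short list of possible images and look for a conflict-free choice from the lists. For random lists of size $\Delta^{1/10}$, almost no entry lies in a triangle of conflicts. Sampling short lists to sparsify conflicts is familiar from palette sparsification \cite{AA}. Here, though, $n$ may be arbitrarily large compared with $\Delta$, the lists must be disjoint, and every list must behave well. We obtain all of this by minimizing a suitable cost, in the spirit of Lov\'asz's partition argument \cite{Lo}. A Johansson-type coloring theorem of Anderson, Bernshteyn and Dhawan \cite{ABD} then completes the embedding.

For the lower bound, we play a random graph $G$ against a blow-up of a small graph $F$. This strategy goes back to Brandt \cite{Br} and, in the diagonal case, to Graham, R\"odl and Ruci\'nski \cite{GRR}. If $F$ has $\Delta^{O(1)}$ vertices, there are only $e^{O(n\log\Delta)}$ ways to distribute the vertices of $G$ among the parts. Suppose that every set containing a $1/K$ proportion of $F$ has density at least $p$. When $N\le Kn$, each distribution allowed by the part sizes then succeeds with probability $e^{-\Omega(p\Delta n)}$. So the union bound works at the same density $p\approx\log\Delta/\Delta$. For $s\in\{3,4\}$, known pseudorandom graphs achieve $K\approx p^{-(s-2)}$.

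With several colors, we overlay one blow-up for each color, as Alon and R\"odl \cite{AR} did; see also \cite{ACM}. The image of $G$ may be concentrated in a few parts of any one blow-up, but it is too large to be concentrated in all of the blow-ups at once.

\section{The construction}\label{sec:construction}

Let $F$ be a graph with adjacency matrix $A$. We call $F$ \emph{$(p,K)$-robust} if $w^{\mathsf T}Aw\ge p$ for every probability vector $w$ on $V(F)$ whose entries are at most $K/|V(F)|$.

Suppose that, for each $i\in[k]$, we are given a $K_{s_i}$-free $(p,\kappa_i)$-robust graph $F_i$ with vertex set $V_i$. Put
\begin{equation}\label{eq:params}
V=V_1\times\dots\times V_k,\qquad K=\prod_{i=1}^k\frac{\kappa_i}{2k},\qquad N=\lfloor nK/4\rfloor.
\end{equation}
Choose a map $\pi=(\pi_1,\dots,\pi_k):[N]\to V$ whose fibers have size at most $\lceil N/|V|\rceil$. Give a pair $xy$ the least color $i$ for which $\pi_i(x)\pi_i(y)\in E(F_i)$, and make it white if there is no such $i$. The map $\pi_i$ is a homomorphism from the graph of color $i$ to $F_i$, so there is no $K_{s_i}$ of color $i$.

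The graph $G$ comes from the pairing model. For $\Delta n$ even, take $\Delta$ points over each element of $[n]$, and choose a uniformly random perfect matching of all these points. Join distinct $u,v\in[n]$ if a point over $u$ is matched to a point over $v$. We write $G_{n,\Delta}$ for the resulting simple graph, which has maximum degree at most $\Delta$.

\begin{theorem}\label{thm:construction}
In the setting above, let $b\ge1$ and $\Delta\ge2$. Suppose that $|V_i|\le\Delta^b$ for all $i$, and that
\[
p\ge\frac{16k^2b\log\Delta}{\Delta},\qquad n\ge\frac{4|V|}{K}.
\]
Then $r(s_1,\dots,s_k;G_{n,\Delta})>nK/4$ with probability at least $1-ek\sqrt{\Delta n}\,\Delta^{-bn}$.
\end{theorem}

\subsection*{Organization and notation}
Section~\ref{sec:lemmas} states three lemmas, from which all the theorems are deduced in Section~\ref{sec:proofs}. The first two lemmas are proved in Section~\ref{sec:random} and the third in Section~\ref{sec:embedding}. Section~\ref{sec:remarks} discusses what remains open.

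Logarithms are natural, and $[n]=\{1,\dots,n\}$. The \emph{codegree} of two vertices is their number of common neighbors. An $(M,d,\lambda)$-graph is a $d$-regular graph on $M$ vertices in which every adjacency eigenvalue other than the largest has absolute value at most $\lambda$.

\section{Key lemmas}\label{sec:lemmas}

The first lemma supplies the graphs $F_i$.

\begin{lemma}\label{lem:robust}
Fix $s\ge3$. For all sufficiently small $p>0$, there is a $K_s$-free $(p,\kappa)$-robust graph on $M\le p^{-s-2}$ vertices such that $M/\kappa=O_s(p^{-3})$ and
\[
\kappa=\begin{cases}\Omega(p^{-(s-2)})&\text{if }s\in\{3,4\},\\[2pt]
\Omega_s\big(p^{-(s-2)}/\log^{2(s-2)}(1/p)\big)&\text{if }s\ge5.\end{cases}
\]
\end{lemma}

The second lemma says that $G_{n,\Delta}$ is unlikely to avoid a prescribed graph. It makes no assumption on the degrees of that graph.

\begin{lemma}\label{lem:avoid}
Let $B$ be a graph on $[n]$ with at least $\rho n^2/2$ edges. The probability that $G_{n,\Delta}$ shares no edge with $B$ is at most $e\sqrt{\Delta n}\exp(-\rho\Delta n/2)$.
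\end{lemma}

The third lemma is the embedding result behind the upper bound.

\begin{lemma}\label{lem:embed}
Let $\Delta$ be sufficiently large, and put $p=\log\Delta/(200\Delta)$. Let $\Gamma$ be an $N$-vertex graph with maximum degree at most $pN$, in which every vertex lies in at most $p^3N^2$ triangles. Then the complement of $\Gamma$ contains every graph with at most $pN$ vertices and maximum degree at most $\Delta$.
\end{lemma}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:construction}}

Call a map $\psi:[n]\to V_i$ \emph{rich} if $\psi(u)\psi(v)\in E(F_i)$ for at least $pn^2/(4k^2)$ ordered pairs $(u,v)$. We claim that, for every injection $\varphi:[n]\to[N]$, at least one of the maps $\psi_i=\pi_i\circ\varphi$ is rich.

To see this, let
\[
B_i=\Big\{x\in V_i:|\psi_i^{-1}(x)|>\frac{\kappa_i n}{2k|V_i|}\Big\},
\]
so that $|B_i|\le2k|V_i|/\kappa_i$. The number of elements of $[N]$ which $\pi$ sends into $B_1\times\dots\times B_k$ is at most
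\[
\Big(\frac N{|V|}+1\Big)\prod_{i=1}^k|B_i|\le\frac{N+|V|}{K}\le\frac n2.
\]
As $\varphi$ is injective, there is therefore an index $i$ for which $U=\{u:\psi_i(u)\notin B_i\}$ has at least $n/(2k)$ elements. The distribution of $\psi_i(u)$ for a uniformly random $u\in U$ has all entries at most $\kappa_i/|V_i|$. By robustness, at least $p|U|^2\ge pn^2/(4k^2)$ ordered pairs in $U$ are sent to edges of $F_i$. This proves the claim.

Now fix a rich map $\psi:[n]\to V_i$. By Lemma~\ref{lem:avoid}, the probability that it sends no edge of $G_{n,\Delta}$ to an edge of $F_i$ is at most
\[
e\sqrt{\Delta n}\exp\Big(-\frac{p\Delta n}{8k^2}\Big)\le e\sqrt{\Delta n}\,\Delta^{-2bn}.
\]
There are at most $k\Delta^{bn}$ rich maps. Hence, with the probability stated in the theorem, every rich map sends some edge of $G_{n,\Delta}$ to an edge of the corresponding $F_i$. By the claim, no injection then gives a white copy of $G_{n,\Delta}$. The Ramsey number is thus at least $N+1>nK/4$. \qed

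\subsection{Proof of Theorem~\ref{thm:lower}}

Put $b=2+\max_i s_i$ and $p=16k^2b\log\Delta/\Delta$. Take $F_1,\dots,F_k$ from Lemma~\ref{lem:robust}. Then $|V_i|\le p^{-b}\le\Delta^b$, and the parameters in \eqref{eq:params} satisfy
\[
K=\Omega\Big(\frac{(\Delta/\log\Delta)^S}{(\log\Delta)^{2T}}\Big),\qquad\frac{|V|}{K}=O(p^{-3k})=o(\Delta^{3k}).
\]
So Theorem~\ref{thm:construction} applies when $\Delta$ is large and $n\ge\Delta^{3k}$. Its failure probability is less than $1$, which gives the first assertion.

For fixed $\Delta$, the failure probability tends to $0$ as $n\to\infty$. The pairing has no loops or repeated edges with probability tending to $e^{-(\Delta^2-1)/4}>0$, and conditional on this event $G_{n,\Delta}$ is a uniformly random $\Delta$-regular graph \cite{Bo}. The second assertion follows. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\Delta$ be large enough for Lemma~\ref{lem:embed}. Put $p=\log\Delta/(200\Delta)$ and $m=\lceil k/p\rceil$. Keeping $k$ and $G$ fixed, we show by induction on $S$ that $r(s_1,\dots,s_k;G)\le nm^S$. If $S=0$, then every $s_i$ equals $2$ and the Ramsey number is $n$.

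Let $S\ge1$ and $N=nm^S$. Suppose that a coloring of $K_N$ has no white $G$ and no $K_{s_i}$ of color $i$. Any color $i$ that occurs must have $s_i\ge3$. Write $N_i(v)$ for the neighborhood of $v$ in color $i$. The induction hypothesis gives the following bounds.
\begin{enumerate}
\item We have $|N_i(v)|\le N/m$, since this set contains no $K_{s_i-1}$ of color $i$.
\item If $i\ne j$, then $|N_i(v)\cap N_j(x)|\le N/m^2$. Indeed, if this set is nonempty, then we may decrease both $s_i$ and $s_j$ by one inside it.
\item If $vx$ has color $i$, then $|N_i(v)\cap N_i(x)|\le N/m^2$. This set is empty when $s_i=3$, and otherwise we may decrease $s_i$ by two inside it.
\end{enumerate}

Let $\Gamma$ consist of all non-white edges. By (1), its maximum degree is at most $kN/m\le pN$.

Next fix a vertex $v$ and colors $i,j,h$. We count the pairs $(x,y)$ for which $vx$, $vy$ and $xy$ have colors $i$, $j$ and $h$, respectively. If $j\ne h$, choose $x$ using (1) and then $y$ using (2). If $i\ne h$, do the same in the opposite order. In the remaining case $i=j=h$, use (1) and (3). Each case gives at most $N^2/m^3$ pairs. Hence $v$ lies in at most $k^3N^2/m^3\le p^3N^2$ triangles of $\Gamma$.

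Finally, $n\le N/m\le pN$. Lemma~\ref{lem:embed} now gives a white copy of $G$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For large $\Delta$, apply Theorems~\ref{thm:upper} and~\ref{thm:lower} with $k=1$, replacing $\Delta$ by $\Delta-1$ in the latter if $\Delta$ is odd. For bounded $\Delta$, we need only $R_s(n,\Delta)=\Theta(n)$. This follows from the trivial bound $R_s(n,\Delta)\ge n$ and from Theorem~\ref{thm:upper} applied with $\max\{\Delta,\Delta_0\}$. \qed

\section{Properties of the pseudorandom and random graphs}\label{sec:random}

\subsection{Proof of Lemma~\ref{lem:robust}}

We use two known constructions. The first is due to Alon \cite{Al} for $s=3$ and to Han, Ihringer and Van Maldeghem \cite{HIV} for $s=4$; see also \cite{Sh}.

\begin{theorem}\label{thm:spectral}
Let $s\in\{3,4\}$. There is an increasing sequence of integers $q$, with bounded ratios between consecutive terms, for which there are $K_s$-free $(M,d,\lambda)$-graphs with
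\[
M=\Theta(q^{2s-3}),\qquad d=\Theta(q^{2s-4}),\qquad\lambda=O(q^{s-2}).
\]
\end{theorem}

The second is due to Brada\v c \cite[Theorem 1.1]{Bra}.

\begin{theorem}\label{thm:bradac}
For every fixed $s\ge3$, we have $r(s,t)=\Omega_s(t^{s-1}/\log^{2s-4}t)$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Suppose first that $s\in\{3,4\}$. Choose a graph from Theorem~\ref{thm:spectral} with $q=\Theta(1/p)$ and $d/M\ge2p$, and put $\kappa=d/(2\lambda)$. Let $w$ be a probability vector with entries at most $\kappa/M$, so that $\|w\|_2^2\le\kappa/M$. Splitting off the constant component of $w$ gives
\[
w^{\mathsf T}Aw\ge\frac dM-\lambda\|w\|_2^2\ge\frac d{2M}\ge p.
\]
Moreover, $\kappa=\Omega(q^{s-2})$ and $M/\kappa=O(q^{s-1})=O(p^{-3})$. Since $2s-3<s+2$, we also have $M\le p^{-s-2}$ for small $p$.

Now let $s\ge5$ and $t=\lfloor1/(2p)\rfloor$. Take a $K_s$-free graph on $M=r(s,t)-1$ vertices with independence number less than $t$, and put $\kappa=M/(2t)$. By the Motzkin--Straus theorem \cite{MS}, every probability vector $w$ satisfies $w^{\mathsf T}Aw+\|w\|_2^2\ge1/t$. If the entries of $w$ are at most $\kappa/M=1/(2t)$, it follows that $w^{\mathsf T}Aw\ge1/(2t)\ge p$. Theorem~\ref{thm:bradac} gives the required bound on $\kappa$. Finally, $M/\kappa\le1/p$, and the Erd\H os--Szekeres bound gives $M\le\binom{s+t-2}{s-1}\le t^{s-1}$.
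\end{proof}

\subsection{Proof of Lemma~\ref{lem:avoid}}

We apply the Kahn--Lov\'asz inequality (see \cite{AF}). It states that a graph with positive degrees $d_1,\dots,d_m$ has at most $\prod_a(d_a!)^{1/(2d_a)}$ perfect matchings.

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Put $m=\Delta n$. Form a graph $J$ on the $m$ points of the pairing model by joining two distinct points unless they lie over adjacent vertices of $B$. We must bound the probability that the random matching is contained in $J$. We may assume that $J$ has no isolated point, as otherwise this probability is zero.

A point $a$ over $v$ has degree $d_a\le m-\Delta\deg_B(v)$ in $J$. Therefore
\[
\sum_a\frac{m-d_a}{m}\ge\frac{\Delta^2\rho n^2}{m}=\rho\Delta n.
\]
For $1\le d\le m$, we use $d!\le e\sqrt d\,(d/e)^d$ and the inequality $e^x\le1+2x$ on $[0,1]$ to get
\[
(d!)^{1/d}\le\frac de\exp\Big(\frac{2+\log d}{2d}\Big)\le\frac{d+2+\log m}{e}.
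\]
By Stirling's formula, the total number of perfect matchings on $m$ points is at least $(m/e)^{m/2}$. Using $y\le e^{y-1}$, we conclude that the probability is at most
\[
\prod_a\Big(\frac{d_a+2+\log m}{m}\Big)^{1/2}\le\exp\Big(1+\frac{\log m}{2}-\frac{\rho\Delta n}{2}\Big).\qedhere
\]
\end{proof}

\section{Properties of graphs with few triangles}\label{sec:embedding}

\subsection{A preparatory result}

We need the correspondence coloring theorem of Anderson, Bernshteyn and Dhawan \cite{ABD}, in the case where the forbidden subgraph is a triangle. They prove it with $4+o(1)$ in place of $5$. It is important here that the assumptions on degrees and triangles concern only the conflict graph $H$.

\begin{theorem}\label{thm:abd}
The following holds for all sufficiently large $d$. Let $H$ be a triangle-free graph with maximum degree at most $d$. Suppose that $V(H)$ is partitioned into independent sets of size at least $5d/\log d$, and that the edges between any two of these sets form a matching. Then $H$ has an independent set containing one vertex from each part.
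\end{theorem}

\subsection{Proof of Lemma~\ref{lem:embed}}

We choose lists of possible images so as to minimize the number of conflicts, adding a large penalty for each configuration that Theorem~\ref{thm:abd} forbids. The most expensive list entry can then be no more expensive than a typical replacement for it. This will show that no penalty is paid at all.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $G$ have $n\le pN$ vertices and maximum degree at most $\Delta$. Put
\[
\ell=\lceil\Delta^{1/10}\rceil,\qquad\eta=\ell^4\Delta p^{3/2}=O(\Delta^{-1/10}\log^{3/2}\Delta).
\]
As $\Delta$ is large, we may assume that
\begin{equation}\label{eq:large}
\eta\le\frac1{100},\qquad\ell p^{1/2}\le\frac14,\qquad1\le p\Delta<\frac\ell3.
\end{equation}

Call two distinct vertices of $\Gamma$ \emph{close} if their codegree exceeds $p^{3/2}N$. The codegrees of a given vertex with all other vertices sum to at most $p^2N^2$. Its codegrees with its neighbors sum to at most $2p^3N^2$. Hence each vertex is close to at most $p^{1/2}N$ vertices in total, and to at most $2p^{3/2}N$ of its neighbors.

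A \emph{list system} is a family $(L_u)_{u\in V(G)}$ of pairwise disjoint $\ell$-subsets of $V(\Gamma)$, none of which contains a close pair. Suppose that we wish to add an entry to a partially filled list. The number of vertices that are already used, or are close to an entry of that list, is at most
\begin{equation}\label{eq:available}
n\ell+\ell p^{1/2}N\le2\ell p^{1/2}N\le N/2.
\end{equation}
In particular, a list system can be built greedily.

The \emph{conflict graph} $H$ of a list system has vertex set $\bigcup_uL_u$. Two vertices $x\in L_u$ and $y\in L_v$ are adjacent in $H$ if $uv\in E(G)$ and $xy\in E(\Gamma)$. Each list is independent in $H$. A \emph{defect} is one of the following:
\begin{itemize}
\item an edge of $H$ whose ends are close;
\item a triangle of $H$ containing no close pair;
\item a two-edge path in $H$ whose ends belong to the same list.
\end{itemize}
Choose a list system minimizing
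\[
|E(H)|+\ell^2\cdot(\text{number of defects}).
\]
Define the \emph{cost} of a vertex of $H$ to be its degree plus $\ell^2$ times the number of defects containing it. Let $D$ be the largest cost, attained by $x\in L_u$, say. Then $H$ has maximum degree at most $D$.

By \eqref{eq:available}, there are at least $N/2$ vertices $z$ such that replacing $x$ by $z$ gives a list system. Such a replacement affects only the edges and defects containing $x$ or $z$. By minimality, $z$ has cost at least $D$ in the new system.

We now sum these costs over all such $z$. Every neighbor of $z$ in the new conflict graph belongs to $Y=\bigcup_{v:\,uv\in E(G)}L_v$, and $|Y|\le\Delta\ell$. Summed over $z$, the numbers of edges and defects containing $z$ are bounded as follows.
\begin{enumerate}
\item There are at most $\Delta\ell\cdot pN$ edges, by the degree bound in $\Gamma$.
\item There are at most $\Delta\ell\cdot2p^{3/2}N$ edges with close ends.
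\item There are at most $\Delta\ell D\cdot p^{3/2}N$ triangles with no close pair. Indeed, the edge opposite $z$ is one of at most $\Delta\ell D$ edges of $H$ inside $Y$, and its ends have codegree at most $p^{3/2}N$ in $\Gamma$.
\item There are at most $\Delta\ell^2\cdot p^{3/2}N$ defective paths with middle vertex $z$. The ends of such a path lie in one list inside $Y$, so they are not close.
\item There are at most $\ell D\cdot pN$ defective paths with $z$ as an end. To specify one, choose the other end in $L_u\setminus\{x\}$, then a neighbor $y$ of that end in $H$, and finally a neighbor $z$ of $y$ in $\Gamma$.
\end{enumerate}
Dividing by $N$, and using $\ell^3p\le\eta$, we obtain
\[
\frac D2\le p\Delta\ell+\ell^2\big(2\Delta\ell p^{3/2}+\Delta\ell Dp^{3/2}+\Delta\ell^2p^{3/2}+\ell Dp\big)\le p\Delta\ell+3\eta+2\eta D.
\]
Together with \eqref{eq:large}, this gives $D\le3p\Delta\ell<\ell^2$. A vertex in a defect would have cost at least $\ell^2$, so there are no defects. Thus $H$ is triangle-free, and the edges between any two lists form a matching.

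Put $d=\lceil3p\Delta\ell\rceil$. Then $H$ has maximum degree at most $d$, and
\[
\Delta^{1/10}\le d\le4p\Delta\ell=\frac{\ell\log\Delta}{50}.
\]
It follows that $5d/\log d\le\ell$. Theorem~\ref{thm:abd} provides vertices $\varphi(u)\in L_u$ which form an independent set in $H$. The map $\varphi$ is injective because the lists are disjoint, and it sends every edge of $G$ to a non-edge of $\Gamma$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $s\ge5$, our bounds on $R_s(n,\Delta)$ differ by a factor of order $(\log\Delta)^{2(s-2)}$. Half of this exponent is inherited from Theorem~\ref{thm:bradac}. Using instead the recent estimate $r(s,t)=t^{s-1}/(\log t)^{s-2+o(1)}$ of \cite{OA} in the proof of Lemma~\ref{lem:robust} reduces the gap to $(\log\Delta)^{s-2+o(1)}$. By Theorem~\ref{thm:construction}, the gap would close if there were $K_s$-free $(p,\Omega(p^{-(s-2)}))$-robust graphs on $p^{-O(1)}$ vertices. We do not know whether such graphs exist for any $s\ge5$.

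We have made no attempt to optimize constants. It would be interesting to find an asymptotic formula for $r(K_3,G)$ when $G$ is a random $\Delta$-regular graph and $\Delta$ is large. Because the randomness of $G$ is also available in the upper bound, this may be easier than finding the asymptotics of $r(3,t)$.

\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980).
\bibitem{Al} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994).
\bibitem{AA} N. Alon and S. Assadi, Palette sparsification beyond $(\Delta+1)$ vertex coloring, \emph{APPROX/RANDOM} 2020.
\bibitem{AF} N. Alon and S. Friedland, The maximum number of perfect matchings in graphs with a given degree sequence, \emph{Electron. J. Combin.} 15 (2008).
\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005).
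\bibitem{ABD} J. Anderson, A. Bernshteyn and A. Dhawan, Coloring graphs with forbidden almost bipartite subgraphs, \emph{Random Structures Algorithms} (2025), arXiv:2203.07222.
\bibitem{ACM} B. Andrades, M. Campos and R. Morris, On the multicolour Ramsey numbers $R(3,3,k)$, arXiv:2609.28455.
\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980).
\bibitem{Bra} D. Brada\v c, Off-diagonal Ramsey numbers, arXiv:2605.28793.
\bibitem{Br} S. Brandt, Expanding graphs and Ramsey numbers, preprint, Freie Universit\"at Berlin, 1996.
\bibitem{Bu} S. A. Burr, What can we hope to accomplish in generalized Ramsey theory?, \emph{Discrete Math.} 67 (1987).
\bibitem{BE} S. A. Burr and P. Erd\H os, Generalizations of a Ramsey-theoretic result of Chv\'atal, \emph{J. Graph Theory} 7 (1983).
\bibitem{Chen} K. Chen, Improved bounds for off-diagonal Ramsey numbers, arXiv:2612.25670.
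\bibitem{Ch} V. Chv\'atal, Tree-complete graph Ramsey numbers, \emph{J. Graph Theory} 1 (1977).
\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983).
\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.
\bibitem{GRR} R. L. Graham, V. R\"odl and A. Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000).
\bibitem{GW} H. Guo and L. Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, \emph{Combinatorica} 40 (2020).
\bibitem{HIV} J. Han, F. Ihringer and H. Van Maldeghem, Optimally pseudorandom $K_4$-free graphs, arXiv:2609.32461.
\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995).
\bibitem{Lo} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966).
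\bibitem{MV} S. Mattheus and J. Verstra\"ete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024).
\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965).
\bibitem{OA} OpenAI, The sharp logarithmic exponent of $r(5,t)$, and Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers, preprints, 2026.
\bibitem{Sh} Shangguan, A tight lower bound for the Ramsey number $r(4,t)$, arXiv:2612.25127.
\end{thebibliography}

\appendix
\section{The full range for triangles}\label{app}

To prove Proposition~\ref{prop:all}, we replace Alon's graph by a smaller robust graph. It comes from the following strengthening of Kim's theorem, which is a special case of the main technical result of Guo and Warnke \cite{GW}.

\begin{theorem}\label{thm:gw}
There are constants $c,C>0$ such that, for every sufficiently large $M$, some triangle-free graph on $M$ vertices has at least $ca^2\sqrt{\log M/M}$ edges between any two disjoint sets of size $a=\lceil C\sqrt{M\log M}\rceil$.
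\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
The upper bound, and the case of bounded $\Delta$, follow exactly as in Theorem~\ref{thm:main}. It remains to prove the lower bound for large $\Delta$.

Let $F$ be the graph in Theorem~\ref{thm:gw}. A probability vector on $V(F)$ with entries at most $1/(2a)$ is a convex combination of uniform distributions on sets of size $2a$. Any two such sets, possibly equal, contain disjoint subsets of size $a$. By bilinearity, $F$ is $(p,\kappa)$-robust with
\[
p=\frac c4\sqrt{\frac{\log M}{M}},\qquad\kappa=\frac M{2a}.
\]

Suppose that $\Delta$ is even, and take $M=\lfloor c'\Delta^2/\log\Delta\rfloor$ for a small absolute constant $c'>0$. Then $M\le\Delta^2$ and $p\ge32\log\Delta/\Delta$, while $a=O(\Delta)$ and $\kappa=\Omega(\Delta/\log\Delta)$. Apply Theorem~\ref{thm:construction} with $k=1$, $b=2$ and $K=\kappa/2$. Its condition on $n$ reads $n\ge16a$. Hence there is an absolute constant $C_1\ge1$ such that $R_3(n,\Delta)=\Omega(n\Delta/\log\Delta)$ whenever $\Delta$ is large and even and $n\ge C_1\Delta$.

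For arbitrary $n>\Delta$, apply this with the largest even integer $\Delta'\le\Delta/C_1$, and use $R_3(n,\Delta)\ge R_3(n,\Delta')$.
\end{proof}

\end{document}
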